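\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \textbf{#1}\par\nopagebreak\smallskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\title[Uniform bounds and norm inflation for rotating fluids]
{Uniform Bounds and Norm Inflation for Inhomogeneous Rotating Fluid Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
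We study anisotropic viscous incompressible fluids in $\R^3$ whose rotation
vector $B(t,x_1,x_2)$ depends on both horizontal variables. Majdoub and Paicu
proved local existence, uniformly in the Rossby number, when $B$ depends on one
of them only. We prove it, with uniform bounds, for arbitrary $B$ if the
geostrophic part of the datum is small. We prove it for all data if almost every
field line of $B$ at time zero has infinite length, which is the generic case.
Some assumption is necessary: for a fixed Schwartz datum and a suitable smooth
$B$, no vertical Sobolev norm of positive order is uniformly bounded on any time
interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about estimates, independent of the Rossby number, for strong
solutions of the equations of a fluid in nonuniform rotation. With
$x=(x_h,x_3)\in\R^2\times\R$, these equations read
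\[
(IRF^\eps)\quad
\begin{cases}
\partial_tu^\eps+u^\eps\cdot\nabla u^\eps-\nu_h\Delta_hu^\eps
-\nu_v\partial_3^2u^\eps+\dfrac1\eps\,u^\eps\times B+\nabla p^\eps=0,\\
\dv u^\eps=0,\qquad u^\eps|_{t=0}=u_0 .
\end{cases}
\]
Here $\nu_h>0$ and $\nu_v\ge0$ are the viscosities, $\eps>0$ is the Rossby
number, and the index $h$ refers to the horizontal variables or components. The
rotation vector $B=B(t,x_h)$ is always taken in $C_b^\infty$: it is smooth, and
bounded together with all its derivatives.

The constant case $B=e_3$ is well understood. Chemin, Desjardins, Gallagher and
Grenier \cite{CDGG} solved the system in the anisotropic spaces $H^{0,s}$,
$s>1/2$, and used dispersion to obtain global solutions for small $\eps$.
Uniqueness in the same spaces is due to Iftimie \cite{If}. We refer to \cite{Pa}
for critical spaces and to \cite{FWW} for recent results in isotropic spaces.

Much less is known for variable $B$. Gallagher and Saint-Raymond \cite{GSR}
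described the limit of weak solutions. Majdoub and Paicu \cite{MP} proved global
existence for small data in $H^{0,s}$. For large data they obtained an existence
time and bounds independent of $\eps$, provided that $B=B(t,x_1)$ or
$B=B(t,x_2)$, and they left the general case open. Bejaoui \cite{Be} treated
axisymmetric flows with $B=B(t,r)$ outside a cylinder. Both proofs rest on a
symmetry which makes the linear waves essentially one-dimensional. Without it,
the Coriolis force creates large frequencies in both horizontal directions in a
time which vanishes with $\eps$, and the problem becomes critical.

Our purpose is to treat rotation vectors with no symmetry. The answer involves
the geostrophic flows, that is, the velocity fields whose Coriolis force is
balanced by a pressure.

\subsection{Statement of the results}

Let $\HH$ be the space of real divergence-free fields in $L^2(\R^3)$. Denoting by
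$\mathcal F_3$ the Fourier transform in $x_3$, we set
\[
e_u(\zeta)=\|\mathcal F_3u(\cdot,\zeta)\|_{L^2(\R^2)},\qquad
\|u\|_s^2=\frac1{2\pi}\int_\R(1+\zeta^2)^se_u(\zeta)^2\,d\zeta .
\]
This is the norm of $H^{0,s}$, and we put $\HH_s=\HH\cap H^{0,s}$. Solutions are
sought in the space $E^s_T$ of all $u\in C([0,T];\HH_s)$ such that
\[
\|u\|_{E^s_T}^2=\sup_{[0,T]}\|u\|_s^2+\nu_h\int_0^T\|\nabla_hu\|_s^2\,dt<\infty .
\]
Let $t^mB_0(x_h)$ be the first nonzero term of the Taylor expansion of $B$ at
$t=0$. If all terms vanish we put $m=0$ and $B_0=0$. In the main case $B_0$ is
simply $B(0,\cdot)$. We call $\Pi$ the orthogonal projection of $\HH$ onto the
geostrophic space
\[
\{u\in\HH:\ u\times B_0\text{ is a gradient}\}.
\]
The first theorem makes no assumption on $B$.

\begin{thm}\label{t1}
Let $s>1/2$. There are $c,C>0$, depending only on $s$, with the following
property. If $u_0\in\HH_s$ and $\|\Pi u_0\|_s\le c\,\nu_h$, there exists $T>0$
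such that, for every $\eps>0$, the system $(IRF^\eps)$ has a unique solution
$u^\eps\in E^s_T$, and
\[
\|u^\eps\|_{E^s_T}\le C\|u_0\|_s .
\]
\end{thm}

The proof relies on a Strichartz estimate for the variable coefficient problem
which is uniform in $\eps$ (Lemma \ref{key1}).

For most rotation vectors the condition on $u_0$ is empty. A \emph{field line}
of $B_0$ is a complete trajectory of $\dot X=B_0(X_h)$, seen as a subset of
$\R^3$. Thus zeros of $B_0$ and closed trajectories are field lines of finite
length.

\begin{thm}\label{t2}
Assume that
\begin{equation}\tag{H}\label{H}
\text{the field line of $B_0$ through almost every point has infinite length.}
\end{equation}
Then $\Pi=0$, and the conclusion of Theorem \ref{t1} holds for every $s>1/2$ and
every $u_0\in\HH_s$. Condition \eqref{H} is satisfied in the following cases:
\begin{enumerate}
\item[(i)] $B_0\cdot e>0$ on $\R^2$ for some fixed $e\in\R^3$;
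\item[(ii)] $B_0=b(x_h)e_3$ with $b\ne0$ almost everywhere;
\item[(iii)] $B=B'+\bar B$, where $B'\in C_b^\infty$ is arbitrary and the
constant $\bar B\in\R^3$ lies outside a null set depending on $B'$.
\end{enumerate}
\end{thm}

Can one dispense with all assumptions? The next theorem shows that one cannot,
if the solutions are to be uniformly bounded as they are in \cite{MP}.

\begin{thm}\label{t3}
There is an absolute constant $K$ with the following property. Let $s>1/2$, and
let $u_0\in\bigcap_{\sigma>0}\HH_\sigma$ satisfy, for some $N>0$,
\begin{equation}\label{large}
e_{u_0}(\zeta)\ge K\nu_h/N\qquad\text{for almost every }\zeta\in[-N,N].
\end{equation}
Then there exist $B\in C_b^\infty(\R_+\times\R^2)$ and sequences $\eps_n\to0$,
$t_n\to0$ such that $(IRF^{\eps_n})$ has a solution $u^{\eps_n}\in E^s_{t_n}$
and
\[
\lim_{n\to\infty}\|u^{\eps_n}(t_n)\|_\sigma=+\infty
\qquad\text{for every }\sigma\in(0,s].
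\]
\end{thm}

Condition \eqref{large} holds for all large multiples of any divergence-free
Schwartz field with $\int u_0\,dx_3\not\equiv0$. The range of $\sigma$ cannot be
extended to $\sigma=0$, by the energy inequality. The vector $B$ vanishes to
infinite order at $t=0$, so that $\Pi=I$. Hence the smallness of $\Pi u_0$ cannot
be dropped from Theorem \ref{t1}. In contrast with the norm inflation of
\cite{Luo,FWW}, the datum is fixed and the spaces include the subcritical ones.

One may still ask for a common existence time without any bound. This weaker
statement implies a regularity property of the Navier--Stokes equations
themselves. We say that the system with $B=0$ has a \emph{stable singularity} if
all data in some nonempty open subset of $\HH_s$ have lifespan at most
$T_0<\infty$.

\begin{thm}\label{t4}
Let $s$ and $u_0$ be as in Theorem \ref{t3}. If the system with $B=0$ has a
stable singularity, there exist $B\in C_b^\infty$ and $\eps_n\to0$ such that the
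lifespan of $u^{\eps_n}$ in $\HH_s$ tends to zero.
\end{thm}

\begin{rem}
Two questions are not settled here. The first is the weaker statement just
mentioned. If it is true, it excludes stable singularities, in particular for
the classical system $\nu_v=\nu_h$. If it is false, then $(IRF^\eps)$ blows up
for some smooth $B$. (Singularities with a smooth external force were constructed
in \cite{OA,LR}, and an unforced one has been announced by Alp\"oge and
Buckmaster, see \cite{Sur}. We do not know of a stable one, and we use none of
these results.) The second question concerns data with a large geostrophic part
when $B_0\not\equiv0$. For $B=B(t,x_1)$ such data are covered by \cite{MP}, and
not by Theorem \ref{t1}.
\end{rem}

\begin{rem}
If $u_0\in H^s(\R^3)$, the solutions of Theorems \ref{t1} and \ref{t2} belong to
$C([0,T];H^s)$, with a bound depending on $\eps$. Indeed the propagation argument
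of \cite[Theorems 1.4 and 1.5]{MP} uses only the smoothness of $B$ and the
finiteness of $\|u^\eps\|_{E^s_T}$.
\end{rem}

The paper is organized as follows. Section 2 fixes the notation and states two
technical lemmas. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and
Theorems \ref{t3} and \ref{t4} in Section 4. Each of these two sections rests on
a linear lemma, and the two lemmas are proved in Sections 5 and 6. The appendix
contains the proofs of the technical lemmas.

\section{Notations and technical lemmas}

\subsection{The Coriolis operator}

We write $\PP$ for the Leray projector, $\DD=\nu_h\Delta_h+\nu_v\partial_3^2$,
and $S_N$ for the projection onto the frequencies $|\xi_3|\le N$. For
$B=B(x_h)$, the operator
\[
L_Bu=\PP(\PP u\times B)
\]
is bounded and skew-adjoint on $L^2$, and it commutes with Fourier multipliers in
$x_3$. It is therefore skew-adjoint on each $\HH_s$. The geostrophic space is the
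kernel of $L_{B_0}$ in $\HH$, so $\Pi$ is an orthogonal projection in each
$\HH_s$.

Let $\omega=\xi/|\xi|$. On the complexification of $\omega^\perp$, the map
$a\mapsto a\times\omega$ has the simple eigenvalues $\pm i$. Its eigenprojections
$P_\pm(\omega)$ are smooth in $\omega$. If $\bar B$ is constant and
$a\perp\omega$, the projection of $a\times\bar B$ onto $\omega^\perp$ is
$(\bar B\cdot\omega)\,a\times\omega$. Hence $L_{\bar B}$ has the symbol
\begin{equation}\label{symb}
i(\bar B\cdot\omega)\big(P_+(\omega)-P_-(\omega)\big).
\end{equation}

We use a Littlewood--Paley decomposition in the \emph{horizontal} variables. It
consists of a low frequency block and of the blocks $\Delta_\lambda$,
$\lambda=1,2,4,\dots$, with symbols $\varphi(|\xi_h|/\lambda)$, where $\varphi$
is supported in $[1/2,2]$.

\begin{lem}\label{comm}
For $V\in\HH$ and $\lambda\ge1$,
\[
\|[\Delta_\lambda,L_B]V\|_{L^2}\le C\lambda^{-2}\|B\|_{W^{2,\infty}}
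\big(\|V\|_{L^2}+\|\nabla_hV\|_{L^2}\big).
\]
\end{lem}

\subsection{Stability of approximate solutions}

Let $s>1/2$. We take three facts from the literature. First, for divergence-free
$w$,
\begin{equation}\label{prod}
|\langle w\cdot\nabla w,w\rangle_s|\le C_s\|w\|_s\|\nabla_hw\|_s^2
\end{equation}
(see \cite{CDGG} and \cite[Lemma 4.1]{MP}). Second, for $B=0$ every datum in
$\HH_s$ gives a solution in $E^s_T$ for some $T>0$ \cite{CDGG}. Third, solutions
are unique in $E^s_T$. This is the theorem of \cite{If}. Its proof is an energy
estimate in $H^{0,-1/2}$, to which the Coriolis term does not contribute, and it
is used in this form in \cite{MP}.

Fix an integer $\ell=\ell(s)>s$ so large that, for real functions on $\R$,
\begin{equation}\label{1d}
\begin{gathered}
\|fg\|_{H^s}+\|f'g\|_{H^s}\le C\|f\|_{W^{\ell,\infty}}\|g\|_{H^s},\\
|\langle fg',g\rangle_{H^s}|\le C\|f\|_{W^{\ell,\infty}}\|g\|_{H^s}^2 .
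\end{gathered}
\end{equation}
The second inequality holds because $[(1-\partial^2)^{s/2},f]$ has order $s-1$.
Let $X_s=L^4\big(\R^2_{x_h};W^{\ell,\infty}(\R_{x_3})\big)$.

\begin{lem}\label{stab}
There are $c_s,C_s>0$, depending only on $s$, such that the following holds for
every $B$ and $\eps$. Let $v\in E^s_T\cap L^4(0,T;X_s)$ satisfy
\[
\partial_tv+\PP(v\cdot\nabla v)-\DD v+\eps^{-1}L_{B(t)}v=F_1+\PP\dv_hF_2 .
\]
For $u_0\in\HH_s$ put
\begin{gather*}
\delta=\|u_0-v(0)\|_s+\|F_1\|_{L^1_TH^{0,s}}+\nu_h^{-1/2}\|F_2\|_{L^2_TH^{0,s}},\\
\Lambda=\int_0^T\big(\nu_h+\nu_h^{-3}\|v\|_{X_s}^4\big)\,dt .
\end{gather*}
If $\delta e^{C_s\Lambda}\le c_s\nu_h$, then $(IRF^\eps)$ has a solution
$u\in E^s_T$, and $\|u-v\|_{E^s_T}\le C_s\delta e^{C_s\Lambda}$.
\end{lem}

When $v=S_Nv$, the quadratic term can be put into the right-hand side. Indeed
$\PP(v\cdot\nabla v)=F_1+\PP\dv_hF_2$ with $F_1=\PP\partial_3(v_3v)$ and
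$F_2=v_h\otimes v$, and the Bernstein inequality in $x_3$ gives
\begin{equation}\label{band}
\|v\|_{X_s}\le C_N\|v\|_{L^4},\qquad
\|F_1\|_s+\|F_2\|_s\le C_N\|v\|_{L^4}^2 .
\end{equation}

\section{Uniform local existence}

In this section we prove Theorems \ref{t1} and \ref{t2}. As in \cite{MP}, we
compare $u^\eps$ with a linear evolution having bounded vertical frequencies. By
\eqref{band}, this evolution has to be small in $L^4((0,T)\times\R^3)$, and the
energy estimate only shows that it is bounded there. The new observation is that
the Coriolis operator, applied to a linear solution, makes this norm small while
almost preserving the equation.

By Taylor's formula, $B=t^m\widetilde B$ with $\widetilde B\in C_b^\infty$ and
$\widetilde B(0,\cdot)=B_0$. We set $L(t)=L_{\widetilde B(t)}$ and
$\gamma(t)=t^m/\eps$, and we consider
\begin{equation}\label{lin}
\partial_tV-\DD V+\gamma(t)L(t)V=0,\qquad V(0)=g .
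\end{equation}

\begin{lem}\label{key1}
Let $g\in\HH\cap H^1(\R^3)$ with $g=S_Ng$. There is a constant $C$, independent
of $\eps>0$ and $T\in(0,1]$, such that the solution of \eqref{lin} satisfies
\[
\|L(t)V\|_{L^4((0,T)\times\R^3)}\le C\,T^{1/84}.
\]
\end{lem}

This lemma is proved in Section 5.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $c=c_s/6$. We may suppose $u_0\ne0$. Put $\eta=\min(c\nu_h,\|u_0\|_s)$, so
that $\|\Pi u_0\|_s\le\eta$. Since $L(0)$ is skew-adjoint, $(I-\Pi)u_0$ lies in
the $L^2$ closure of its range. Truncating first in $\xi_3$, we find $N$ and
$g=S_Ng\in\HH\cap H^1$ such that
\[
\|(I-\Pi)u_0-L(0)g\|_s\le\eta .
\]
Let $V$ solve \eqref{lin} and set $v=L(t)V$. Then $V=S_NV$, $v=S_Nv$ and
$\|u_0-v(0)\|_s\le2\eta$. Since $L(t)$ commutes with itself,
\[
\partial_tv-\DD v+\gamma Lv=F,\qquad F=(\partial_tL)V+\nu_h[L,\Delta_h]V .
\]
The right-hand side does not contain $\gamma$, and
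$\|F\|_s\le C(\|V\|_{L^2}+\|\nabla_hV\|_{L^2})$. The $L^2$ energy estimate for
\eqref{lin} thus gives $\|F\|_{L^1_TH^{0,s}}\le CT^{1/2}$.

By Lemma \ref{key1} and \eqref{band}, we can choose $T>0$ independently of $\eps$
so that $\|F\|_{L^1_TH^{0,s}}\le\eta$ and so that, in Lemma \ref{stab},
$\delta\le3\eta$ and $e^{C_s\Lambda}\le2$. We obtain a solution with
$\|u^\eps-v\|_{E^s_T}\le6C_s\eta$. Finally, the energy estimate for $v$ gives
$\|v\|_{E^s_T}\le C(\|v(0)\|_s+\eta)$ with an absolute constant. Since
$\eta\le\|u_0\|_s$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $B_0=(b_h,b_3)$, and let $\phi_t$ be the flow of $b_h$ on $\R^2$. Let
$\mathcal U=\{b_h\ne0\}$, and let $\mathcal P\subset\mathcal U$ be the set of
periodic points. For $y\in\mathcal P$, let $h(y)$ be the integral of
$b_3(\phi_ty)$ over one period. If $h(y)=0$, the field lines above $y$ are
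closed. So \eqref{H} implies that $h\ne0$ almost everywhere on $\mathcal P$, and
also that $B_0\neq0$ almost everywhere. By Fubini's theorem, almost every
$\zeta\ne0$ satisfies
\begin{equation}\label{nonres}
\zeta h(y)\notin2\pi\mathbb Z\qquad\text{for almost every }y\in\mathcal P .
\end{equation}

Let $u\in\HH$ with $u\times B_0$ a gradient. For almost every such $\zeta$, the
field $a=\mathcal F_3u(\cdot,\zeta)\in L^2(\R^2)$ satisfies
\begin{equation}\label{geo}
a\times B_0=(\nabla q,i\zeta q),\qquad \dv a_h+i\zeta a_3=0,
\end{equation}
with $q\in H^1(\R^2)$. We shall prove that $a=0$.

We use two classical facts. A recurrent point of a planar flow is fixed or
periodic (Poincar\'e--Bendixson). If $f$ is locally integrable on an invariant
open set and solves $b_h\cdot\nabla f+\beta f=0$ there, with $\beta$ smooth, then
\begin{equation}\label{char}
f(\phi_ty)=f(y)\exp\Big(-\int_0^t\beta(\phi_{t'}y)\,dt'\Big)
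\quad\text{for almost every }(t,y).
\end{equation}
In particular, if $\dv(fb_h)+i\zeta b_3f=0$ or $\dv(fb_h)=0$, the measure
$|f|\,dy$ is invariant.

\step{The pressure vanishes}
By \eqref{geo}, $b_h\cdot\nabla q+i\zeta b_3q=0$. From \eqref{char} and
\eqref{nonres} we see that $\rho=|q|\in H^1$ is invariant and vanishes almost
everywhere on $\mathcal P$. The third component of \eqref{geo} gives
$|\zeta|\rho\le|a||b_h|$, so $\rho=0$ outside $\mathcal U$. On $\mathcal U$ we
have $\nabla^\perp\rho=fb_h$ for some $f$, and $\dv(fb_h)=0$. Hence
$\rho|f|\,dy$ is an invariant measure on $\mathcal U$. It is finite, because
\[
\int_{\mathcal U}\frac{\rho|\nabla\rho|}{|b_h|}\,dy
\le|\zeta|^{-1}\|a\|_{L^2}\|\nabla\rho\|_{L^2}.
\]
By Poincar\'e's recurrence theorem it is carried by $\mathcal P$, and so it is
zero. Thus $\nabla(\rho^2)=0$ on $\R^2$, and $q=0$.

\step{The velocity vanishes}
Now $a=\alpha B_0$, and on the invariant open set $\{B_0\ne0\}$ the function
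$\alpha$ solves $\dv(\alpha b_h)+i\zeta b_3\alpha=0$. Apply \eqref{char} with
$\beta=\dv b_h+i\zeta b_3$. It shows that $\alpha=0$ at almost every fixed point,
where $b_3\ne0$, and by \eqref{nonres} at almost every periodic point. The
invariant $\sigma$-finite measure $|\alpha|\,dy$ is therefore carried by
nonrecurrent points, and $\phi_1$ is dissipative for it. By Hopf's decomposition
\cite[Section 1.1]{Aa}, every $f\ge0$ in $L^1(|\alpha|\,dy)$ then satisfies
$\int_\R f(\phi_ty)\,dt<\infty$ for $|\alpha|\,dy$-almost every $y$. We take
\[
f(y)=\frac{|B_0(y)|}{(2+|y|)\log(2+|y|)} ,
\]
which is allowed since $|\alpha||B_0|=|a|$ and $f/|B_0|$ are in $L^2(\R^2)$. The
derivative of $\log\log(2+|\phi_ty|)$ is at most $f(\phi_ty)$ in modulus, so the
orbit of such a point $y$ is bounded. Consequently
$\int_\R|B_0(\phi_ty)|\,dt<\infty$, and the field lines above $y$ have finite
length. By \eqref{H}, $\alpha=0$. This proves that $\Pi=0$.

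\step{The three examples}
Case (ii) is clear. If $B_0$ has no zero, a field line which is not closed has
infinite length, since $|B_0|$ is bounded below on bounded sets. In case (i)
there is no closed line. In case (iii), $B'(0,\cdot)+\bar B$ has no zero for
almost every $\bar B$, because $B'(0,\R^2)$ is a null subset of $\R^3$. For fixed
$\bar B_h$ and $y$, the field lines above $y$ are closed for at most one value of
$\bar B_3$. Fubini's theorem gives the conclusion.
\end{proof}

\section{Norm inflation}

We now prove Theorems \ref{t3} and \ref{t4}. Since $\eps$ may be very small, the
bounds on $B$ do not limit the size of $B/\eps$, and we can regard this vector as
a control. A fast control does not change $e_u$, but the next lemma shows that it
meets no other obstruction. We use it to put the fluid, again and again, into a
state in which the nonlinear term sends energy to higher vertical frequencies.
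The idea of a cascade which repeats itself with growing strength is that of Tao's
averaged equation \cite{Tao}.

\begin{lem}\label{key2}
Let $\GG$ be the group generated by the operators $e^{L_B}$ with
$B\in C_b^\infty(\R^2;\R^3)$. If $a,b\in\HH_s$ and $e_a=e_b$, then $b$ belongs to
the closure of $\GG a$ in $\HH_s$.
\end{lem}

The proof is given in Section 6.

\subsection{Reachable states}

Fix $s>1/2$ and $u_0\in\HH_s$. A \emph{control} on $[0,t]$ is a vector
$B\in C_b^\infty$ which vanishes for times outside a compact subset of $(0,t)$.
Consider the states $u(t)$, where $0<t<T$ and $u\in E^s_t$ solves $(IRF^1)$ with
datum $u_0$ and some control on $[0,t]$. Let $\RR_T$ be the closure of this set
in $\HH_s$, and let $\RR=\bigcap_{T>0}\RR_T$. Note that $u_0\in\RR$.

Controls can be concatenated, so Lemma \ref{stab} has the following consequence.
Let $v$ be as in that lemma, with $\eps=1$ and a control on $[0,\tau]$. Define
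$\delta$ with $\dist(v(0),\RR_T)$ in place of $\|u_0-v(0)\|_s$. Then
\begin{equation}\label{princ}
\delta e^{C_s\Lambda}<c_s\nu_h\quad\Longrightarrow\quad
\dist(v(\tau),\RR_{T+\tau})\le C_s\delta e^{C_s\Lambda}.
\end{equation}

\begin{lem}\label{solid}
If $a\in\RR_T$, $b\in\HH_s$ and $e_b\le e_a$, then $b\in\RR_{T'}$ for every
$T'>T$.
\end{lem}

\begin{proof}
Let $B_1\in C_b^\infty(\R^2)$, let $\beta\in C_c^\infty(0,1)$ have integral $1$,
and let $a'\in\HH\cap H^\infty$ be close to $a$. On $[0,\tau]$ take the control
$B=-\tau^{-1}\beta(t/\tau)B_1$ and
\[
v(t)=\exp\Big(\big(\textstyle\int_0^{t/\tau}\beta\big)L_{B_1}\Big)a' .
\]
Then $\partial_tv+L_Bv=0$, and $v$ is bounded in every Sobolev space uniformly in
$\tau$. So $\Lambda=O(\tau)$ and $\delta\le\|a-a'\|_s+O(\tau)$. Letting
$\tau\to0$ and then $a'\to a$ in \eqref{princ}, we find
$e^{L_{B_1}}a\in\RR_{T'}$ for every $T'>T$. By iteration and Lemma \ref{key2},
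the statement holds when $e_b=e_a$.

In general, we store the excess energy at high horizontal frequencies, where it
is dissipated. Let $b'$ be the restriction of $b$ to the frequencies
$|\xi|\le N$. For $n>N+2$, choose $r_n\in\HH_s$ with
$e_{r_n}^2=e_a^2-e_{b'}^2$, whose horizontal frequencies lie within distance $1$
of $(\pm n,0)$. Then $e_{b'+r_n}=e_a$, so $b'+r_n\in\RR_{T''}$ for any
$T''\in(T,T')$. On $[0,1/n]$ take the zero control and
\[
v(t)=e^{t\DD}(b'+S_Nr_n).
\]
We have $\dist(v(0),\RR_{T''})\le\|(I-S_N)a\|_s$, and $v(1/n)\to b'$ in $\HH_s$.
The measure of the spectrum of $v$ is bounded independently of $n$, hence so is
$\sup_t\|v(t)\|_{L^4}$. By \eqref{band} and \eqref{princ}, letting $n\to\infty$,
\[
\dist(b',\RR_{T'})\le C_s\|(I-S_N)a\|_s
\]
for all large $N$. It remains to let $N\to\infty$.
\end{proof}

\subsection{Transfer to high vertical frequencies}

We call a pair $(A,N)$ of positive numbers \emph{attainable} if $\RR$ contains
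every $b\in\HH$ with $e_b\le(A/N)\mathbf 1_{[-N,N]}$.

\begin{lem}\label{casc}
There are an absolute constant $c_0>0$ and numbers $K(\mu)$, depending only on
$\mu\ge1$, such that if $(A,N)$ is attainable and $A\ge K(\mu)\nu_h$, then
$(c_0\sqrt\mu\,A,\mu N)$ is attainable.
\end{lem}

\begin{proof}
We use an approximate solution which varies slowly in $x_3$, as in \cite{CG}. Its
vertical component is a passive scalar, mixed by a vortex whose strength depends
on the height. A similar mixing mechanism appears in \cite{Luo,FWW}.

\step{The profile}
We work in variables $(y,z)\in\R^2\times\R$, with polar coordinates $(r,\phi)$
for $y$. Fix a real Schwartz function $f$ with $f(0)\ne0$ and spectrum in
$[-1,1]$, so small that $\theta_0=f(z)y_1e^{-r^2/2}$ satisfies
$e_{\theta_0}\le1/2$. For $0<d\le1$ and $\kappa\ge0$ put
\[
a(z)=\alpha z\frac{f(dz)}{f(0)},\qquad
\Omega=\frac{e^{-r^2/(1+4\kappa t)}}{(1+4\kappa t)^2},\qquad
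W_h=a(z)\,\Omega\,y^\perp .
\]
Here $\alpha=\alpha(d)>0$ is so small that $e_{W_h(0)}\le1/2$. Let $\theta$ solve
\[
\partial_t\theta+W_h\cdot\nabla_y\theta=\kappa\Delta_y\theta,\qquad
\theta(0)=\theta_0 .
\]
With $W=(W_h,\theta)$ and $p=-\frac14(1+4\kappa t)a^2\Omega^2$, we have
\begin{equation}\label{prof}
\partial_tW+W_h\cdot\nabla_yW-\kappa\Delta_yW+(\nabla_yp,0)=0,\qquad
\dv_yW_h=0 .
\end{equation}
Moreover $\theta=\dv_y\Gamma$, where
\[
\Gamma=-f(z)e^{-r^2/2}(1,0)+\int_0^t(\kappa\nabla_y\theta-\theta W_h)\,dt' .
\]
All of $W$, $p$, $\Gamma$ are smooth in time with values in $H^\infty(\R^3)$.

Let $t_*=4\mu/\alpha$. We claim that, for suitable $d=d(\mu)$ and all
$\kappa\le1/K(\mu)$,
\begin{equation}\label{spread}
e_{\theta(t_*)}\ge c_0\mu^{-1/2}\quad\text{on }[-\mu,\mu].
\end{equation}
For $\kappa=0$ the solution is
$\theta^0=f(z)re^{-r^2/2}\cos(\phi-ta(z)e^{-r^2})$. As $d\to0$, dominated
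convergence shows that $\theta^0(t_*)$ tends in $L^1_z(L^2_y)$ to
\[
\theta^*=f(z)re^{-r^2/2}\cos(\phi-4\mu ze^{-r^2}).
\]
Taking the Fourier transform in $z$ and setting $\varrho=\pm e^{-r^2}$, we get
\[
e_{\theta^*}(\zeta)^2=\frac\pi4\int_{-1}^1\log\frac1{|\varrho|}\;
|\hat f(\zeta-4\mu\varrho)|^2\,d\varrho .
\]
If $|\zeta|\le\mu$, the function $\hat f(\zeta-4\mu\varrho)$ is supported in
$|\varrho|\le1/2$. Hence
\[
e_{\theta^*}(\zeta)^2\ge\frac{\pi\log2}{16\mu}\|\hat f\|_{L^2}^2
=:\frac{9c_0^2}{\mu}.
\]
For fixed $d$, the $L^2_y$ energy estimate for $\theta-\theta^0$ gives
$\|(\theta-\theta^0)(t_*,\cdot,z)\|_{L^2_y}\le C\kappa|f(z)|$. Since
$|e_g-e_{g'}|\le\|g-g'\|_{L^1_z(L^2_y)}$ everywhere, \eqref{spread} follows by
choosing first $d$ and then $\kappa$ small.

\step{The approximate solution}
Let $\kappa=\nu_h/A$ and $Z=(-N\partial_z\Gamma,0)$. For large $\lambda$ we
define, on $[0,\tau]$ with $\tau=t_*/(A\lambda^2)$,
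\[
v(t,x)=\lambda A\,(W+\lambda^{-1}Z)(A\lambda^2t,\lambda x_h,Nx_3).
\]
This field is divergence-free. Insert it into $(IRF^1)$ with $B=0$ and the
pressure $\lambda^2A^2p(A\lambda^2t,\lambda x_h,Nx_3)$. The terms of order
$\lambda^3$ cancel by \eqref{prof}. The others, including $\nu_v\partial_3^2v$,
have the form $\lambda^jF(A\lambda^2t,\lambda x_h,Nx_3)$ with $j\le2$ and
$F\in C([0,t_*];H^\infty)$ independent of $\lambda$. Their norm in
$L^1_\tau H^{0,s}$ is $O(\lambda^{-1})$. By scaling, $\int_0^\tau\|v\|_{X_s}^4dt$
is bounded independently of $\lambda$.

The functions $e_{W(0)}\le2^{-1/2}$ and $e_{Z(0)}$ are bounded and supported in
$[-1,1]$. So $e_{v(0)}\le(A/N)\mathbf 1_{[-N,N]}$ for large $\lambda$, and
$v(0)\in\RR$. Fix $T>0$. By \eqref{princ} there are $b_\lambda\in\RR_{2T}$ with
$\|b_\lambda-v(\tau)\|_s\to0$ as $\lambda\to\infty$. Therefore
\[
e_{b_\lambda}\longrightarrow\frac AN\,e_{W(t_*)}(\cdot/N)\quad\text{in }
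L^2\big((1+\zeta^2)^sd\zeta\big).
\]
Let $b\in\HH$ satisfy $e_b\le c_0\mu^{-1/2}(A/N)\mathbf 1_{[-\mu N,\mu N]}$.
Multiplying $\mathcal F_3b$ by $\min(1,e_{b_\lambda}/e_b)$, we obtain fields
which belong to $\RR_{3T}$ by Lemma \ref{solid}, and which converge to $b$ by
\eqref{spread}. As $T$ is arbitrary, $b\in\RR$.
\end{proof}

Put $\mu_0=\max(2,4c_0^{-2})$ and $K=K(\mu_0)$. Under \eqref{large}, the pair
$(K\nu_h,N)$ is attainable by Lemma \ref{solid}. Each use of Lemma \ref{casc}
with $\mu=\mu_0$ at least doubles $A$ and $N$, so
\begin{equation}\label{both}
\text{there are attainable pairs with $A$ and $N$ both arbitrarily large.}
\end{equation}
Given $\sigma\in(0,1/2]$, choose $\mu\ge\mu_0$ with $c_0\mu^\sigma\ge2$. Starting
from an attainable pair with $A\ge K(\mu)\nu_h$, we may apply Lemma \ref{casc}
indefinitely with this $\mu$. Each step at least doubles $AN^{\sigma-1/2}$. A
field with $e_b=(A/N)\mathbf 1_{[-N,N]}$ satisfies
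$\|b\|_\sigma^2\ge A^2N^{2\sigma-1}/(2\pi)$. Hence
\begin{equation}\label{unb}
\sup_{b\in\RR}\|b\|_\sigma=+\infty\qquad\text{for every }\sigma\in(0,1/2].
\end{equation}

\subsection{Construction of the rotation vector}

Let $s$ and $u_0$ be as in Theorem \ref{t3}. We use the set $\RR$ corresponding
to the higher index $\bar s=\ell(s)+1$. The reason is that
$E^{\bar s}_T\subset L^4(0,T;X_s)$, by \eqref{lady} below and the Sobolev
embedding in $x_3$.

Set $T_1=1$. Given $T_n$, let $O_n$ be an open subset of $\HH_s$ which meets
$\RR$, to be specified. There are $t_n<T_n/2$ and a control $B_n$ on $[0,t_n]$
whose solution $U_n\in E^{\bar s}_{t_n}$ satisfies $U_n(t_n)\in O_n$. Choose
$T_{n+1}\in(0,t_n)$ such that $B_n=0$ for $t\le T_{n+1}$. Apply Lemma \ref{stab}
with $v=U_n$ and $F_1=L_{B'-B_n}U_n$. It gives $\eta_n>0$ such that, whenever
$|B'-B_n|\le\eta_n$ on $[0,t_n]\times\R^2$, the solution of $(IRF^1)$ with
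rotation vector $B'$ exists in $E^s_{t_n}$ and lies in $O_n$ at time $t_n$.

Now choose $\eps_j>0$ successively so that
\[
\eps_j\big(1+\|B_j\|_{C^j}\big)\le
2^{-j}\min(1,\eps_1\eta_1,\dots,\eps_{j-1}\eta_{j-1}),
\]
and set $B=\sum_j\eps_jB_j$. Then $B\in C_b^\infty$, and all its derivatives
vanish at $t=0$. On $[0,T_n]$ the terms with $j<n$ vanish, so that
$|B/\eps_n-B_n|\le\eta_n$ there. Consequently $u^{\eps_n}\in E^s_{t_n}$ exists,
and
\begin{equation}\label{glue}
u^{\eps_n}(t_n)\in O_n,\qquad B=0\ \text{ for }t\in[t_n,T_n].
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $O_n=\{b\in\HH_s:\|b\|_{1/(2n)}>n\}$, which meets $\RR$ by \eqref{unb}. By
\eqref{glue}, $\|u^{\eps_n}(t_n)\|_\sigma>n$ as soon as $1/(2n)\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $O$ be a nonempty open set of data with lifespan at most $T_0$. By truncation
in $\zeta$, it contains a field $b$ with $e_b\le M\mathbf 1_{[-N_0,N_0]}$ for
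some $M$ and $N_0$. The field $\mu b(\mu\,\cdot)$ has the vertical spectrum
$\mu^{-1}e_b(\cdot/\mu)$. So it belongs to $\RR$ if $(A,N)$ is attainable,
$A\ge MN_0$ and $\mu=N/N_0$. By \eqref{both} we may require
$T_0/\mu^2<T_n/2$. Take $O_n=\{\mu a(\mu\,\cdot):a\in O\}$. By scaling, its
elements have lifespan less than $T_n/2$ when $B=0$. By \eqref{glue}, the
lifespan of $u^{\eps_n}$ is less than $T_n$, which tends to zero.
\end{proof}

\section{Proof of Lemma \ref{key1}}

We freeze the coefficients on short time intervals whose length depends on the
frequency. This method is known for wave and Schr\"odinger equations
\cite{BC,BGT}. In this section the constants may depend on $B$, $g$, $N$, $\nu_h$
and $\nu_v$, but not on $\eps$, $\lambda$ or $T$.

Let $Q$ be the Fourier multiplier with symbol
$q(\xi)=\tilde\varphi(|\xi_h|/\lambda)\chi(\xi_3)$. Here
$\tilde\varphi\in C_c^\infty(1/4,4)$ equals $1$ on $[1/2,2]$, and
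$\chi\in C_c^\infty(\R)$ is even and equals $1$ on $[-N,N]$. Both are real. Note
that $\|Q\|_{L^2\to L^\infty}\le C\lambda$. We start with an estimate for
time-independent rotation vectors.

\begin{prop}\label{disp}
Let $L=L_B$ with $B=B(x_h)$. For $\lambda,R\ge1$ and $a\in L^2$,
\[
\int_{-R}^R\|QLe^{\tau L}a\|_{L^\infty}^2\,d\tau
\le C\lambda^2\big(R^{1/2}+R^3/\lambda\big)\|a\|_{L^2}^2 ,
\]
where $C$ depends only on $N$ and on a bound for $\|B\|_{W^{1,\infty}}$.
\end{prop}

\begin{proof}
Write $\langle\tau\rangle=1+|\tau|$. By the $TT^*$ argument and Young's
inequality in $\tau$, it suffices to prove that
\begin{equation}\label{kern}
\|QL^2e^{\tau L}Q\|_{L^1\to L^\infty}\le
C\lambda^2\langle\tau\rangle^{-1/2}+C\lambda\langle\tau\rangle^2 .
\end{equation}
Fix $y\in\R^3$ and a unit vector $e$. Put $\psi=\PP Q(e\delta_y)$,
$\bar B=B(y_h)$, $\bar L=L_{\bar B}$ and
$\psi_j(\tau)=\bar L^je^{\tau\bar L}\psi$ for $j=0,1,2$. On the support of $q$,
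which has measure $O(\lambda^2)$, we have $|\nabla_{\xi_h}\omega|\le C/\lambda$.
So \eqref{symb} and Plancherel's formula give
$\||x_h-y_h|\psi_j(\tau)\|_{L^2}\le C\langle\tau\rangle$. As $B$ is Lipschitz,
\[
\|(L-\bar L)\psi_j(\tau)\|_{L^2}\le C\langle\tau\rangle .
\]
Duhamel's formula yields
$\|e^{\tau L}\psi-\psi_0(\tau)\|_{L^2}\le C\langle\tau\rangle^2$. Since
$L^2\psi_0-\psi_2=L(L-\bar L)\psi_0+(L-\bar L)\psi_1$, it follows that
\[
\|QL^2e^{\tau L}\psi-Q\psi_2(\tau)\|_{L^\infty}\le C\lambda\langle\tau\rangle^2 .
\]
It remains to bound
\[
Q\psi_2(\tau,x)=-\frac1{(2\pi)^3}\sum_\pm\int
e^{i(x-y)\cdot\xi\pm i\tau\bar B\cdot\omega}\,
(\bar B\cdot\omega)^2P_\pm(\omega)e\;q(\xi)^2\,d\xi .
\]
Write $\xi_h=\lambda r\vartheta$ with $\vartheta\in S^1$. Replacing $\omega$ by
$(\vartheta,0)$ changes the integrand by $O(\langle\tau\rangle/\lambda)$, and the
integral by $O(\lambda\langle\tau\rangle)$. The phase then depends on $\vartheta$
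through $(rY+Z)\cdot\vartheta$, where $Y=\lambda(x_h-y_h)$ and
$Z=\pm\tau\bar B_h$. The amplitude is $O(|\bar B_h|^2)$ in $C^1(S^1)$. By van der
Corput's lemma on the circle, the integral is at most
\[
C\lambda^2|\bar B_h|^2\int_{1/4}^4\frac{dr}{(1+|rY+Z|)^{1/2}}
\le\frac{C\lambda^2|\bar B_h|^2}{(1+|Z|)^{1/2}}
\le C\lambda^2\langle\tau\rangle^{-1/2}.
\]
For the first inequality, use $|rY+Z|\ge|Z|/2$ if $|Y|\le|Z|/8$, and
$|rY+Z|\ge\big|r|Y|-|Z|\big|$ otherwise. The second holds because $\bar B_h$ is
bounded. This proves \eqref{kern}.
\end{proof}

We return to Lemma \ref{key1}. Put $v=L(t)V$, $V_\lambda=\Delta_\lambda V$ and
$M(t)=\|V(t)\|_{L^2}+\|\nabla_hV(t)\|_{L^2}$. The energy estimate gives
$\sup_t\|v\|_{L^2}\le C$ and $\int_0^2M^2dt\le C$. We shall prove that
\begin{equation}\label{gain}
\|\Delta_\lambda v\|_{L^2(0,1;L^\infty)}\le C\lambda^{-1/20}.
\end{equation}
We have $\|V_\lambda\|_{L^2}\le CM/\lambda$ and
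\begin{equation}\label{loc}
\partial_tV_\lambda-\DD V_\lambda+\gamma LV_\lambda=-\gamma[\Delta_\lambda,L]V .
\end{equation}
Also $\Delta_\lambda v=QLV_\lambda+Q[\Delta_\lambda,L]V$, and by Lemma \ref{comm}
the last term is $O(M/\lambda)$ in $L^\infty$. So it is enough to prove
\eqref{gain} for $QLV_\lambda$. The function $\gamma$ is nondecreasing. Let $t_1$
be the supremum of the $t\in[0,1]$ with $\gamma(t)\le\lambda^{5/2}$, or $t_1=0$
if there is none. Let $t_2=\max(t_1,\lambda^{-21/10})$.

\step{Estimate on $[0,t_1]$}
Here the viscosity dominates. By \eqref{loc} and Lemma \ref{comm},
\[
\frac{d}{dt}\|V_\lambda\|_{L^2}^2+c\lambda^2\|V_\lambda\|_{L^2}^2
\le C\lambda^{1/2}M\|V_\lambda\|_{L^2}.
\]
Hence $\lambda^2\int_0^{t_1}\|V_\lambda\|_{L^2}^2dt
\le C\|\Delta_\lambda g\|_{L^2}^2+C\lambda^{-1}\le C\lambda^{-1}$. The
contribution to \eqref{gain} is $O(\lambda^{-1/2})$.

\step{Estimate on $[t_1,t_2]$}
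This interval has length at most $\lambda^{-21/10}$, and
$\|QLV_\lambda\|_{L^\infty}\le C\lambda$. The contribution is
$O(\lambda^{-1/20})$.

\step{Estimate on $[t_2,1]$}
Assume $t_2<1$ and set $R=\lambda^{2/5}$. Cover $[t_2,1]$ by consecutive
intervals $I=[t',t'+R/\gamma(t')]$, starting at $t_2$. Since
$\gamma(t')\ge\lambda^{5/2}$, we have $|I|\le\lambda^{-21/10}\le t'$. Thus
$I\subset[0,2]$, and
\[
R/|I|\le\gamma\le2^mR/|I|\quad\text{on }I .
\]
Let $M_I^2$ be the mean of $M^2$ over $I$. Pick $t_I\in I$ with $M(t_I)\le M_I$,
and put $L_I=L(t_I)$. By \eqref{loc},
$\partial_tV_\lambda+\gamma L_IV_\lambda=F$ on $I$, where
\[
F=\DD V_\lambda+\gamma(L_I-L)V_\lambda-\gamma[\Delta_\lambda,L]V .
\]
Using $\|L(t)-L_I\|_{L^2\to L^2}\le C|I|$ and Lemma \ref{comm}, we get
\[
\int_I\|F\|_{L^2}\,dt\le C\Big(|I|\lambda^2+|I|R+\frac R\lambda\Big)
\frac{M_I}\lambda\le C\lambda^{-11/10}M_I .
\]
With $\tau(t)=\int_{t_I}^t\gamma$, Duhamel's formula gives, for $t\in I$,
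\[
\big\|L(t)V_\lambda(t)-L_Ie^{-\tau(t)L_I}V_\lambda(t_I)\big\|_{L^2}
\le C\lambda^{-11/10}M_I .
\]
Now $|\tau|\le2^mR$, $dt\le(|I|/R)\,d\tau$ and $R^3/\lambda=R^{1/2}$. By
Proposition \ref{disp},
\[
\int_I\|QLV_\lambda\|_{L^\infty}^2dt
\le C|I|\big(R^{-1/2}+\lambda^{-1/5}\big)M_I^2
\le C\lambda^{-1/5}\int_IM^2dt .
\]
Summing over $I$, we find a contribution $O(\lambda^{-1/10})$. This proves
\eqref{gain}.

\smallskip
We also have $\|\Delta_\lambda v\|_{L^2(0,T;L^\infty)}\le C\lambda T^{1/2}$.
Since $\|\cdot\|_{L^4}^4\le\|\cdot\|_{L^2}^2\|\cdot\|_{L^\infty}^2$, it follows
that
\[
\|\Delta_\lambda v\|_{L^4((0,T)\times\R^3)}
\le C\min\big(\lambda^{1/2}T^{1/4},\lambda^{-1/40}\big).
\]
The low frequency block is $O(T^{1/4})$. We sum over $\lambda$, splitting the sum
at $\lambda=T^{-10/21}$, and obtain Lemma \ref{key1}. \qed

\section{Proof of Lemma \ref{key2}}

The method is to enlarge the set of generators by conjugations and limits, as is
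usual in geometric control theory (see \cite{AS}, and \cite{BP} for groups of
unitary operators).

A real field is determined by its Fourier transform on $\R^3_+=\{\xi_3>0\}$. We
thus identify $\HH$ with the complex Hilbert space
\[
\mathcal H=\{f\in L^2(\R^3_+;\C^3):\ \xi\cdot f(\xi)=0\},
\]
on which the $L_B$ are complex linear. Let $\overline\GG$ be the strong closure
of $\GG$ in the unitary group. Let $\mathfrak g$ be the set of bounded
skew-adjoint $X$ such that $e^{tX}\in\overline\GG$ for all real $t$. By the
Lie--Trotter formula, $\mathfrak g$ is a real vector space. It is stable under
conjugation by $\GG$ and under strong limits of bounded sequences. Therefore
\[
\mathfrak a=\{S\text{ bounded}:\ cS-\bar cS^*\in\mathfrak g
\text{ for all }c\in\C\}
\]
is a complex vector space stable under conjugation by $\GG$. It is also stable
under limits of bounded sequences which converge strongly together with their
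adjoints.

\step{Shifts belong to $\mathfrak a$}
Fix a horizontal vector $k\ne0$. A \emph{shift} is an operator on $\mathcal H$ of
the form $(Sf)(\xi+k)=A(\xi)f(\xi)$, with $A$ a bounded measurable matrix. Let
$\omega$ and $\omega'$ be the directions of $\xi$ and $\xi+k$. A shift is
described by its blocks $P_{\sigma'}(\omega')A(\xi)P_\sigma(\omega)$, which are
maps between complex lines, indexed by
\[
(\xi,\sigma,\sigma')\in\Sigma=\R^3_+\times\{\pm1\}^2 .
\]
For $\beta\in\C^3$, let $S_\beta$ be the shift for which $A(\xi)f$ is the
projection of $f\times\beta$ orthogonally to $\xi+k$. If
$B=\beta e^{ik\cdot x}+\bar\beta e^{-ik\cdot x}$, then $L_B=S_\beta-S_\beta^*$.
Hence $S_\beta\in\mathfrak a$.

By \eqref{symb}, conjugation by $e^{L_{\bar B}}$, with $\bar B$ constant,
multiplies the blocks by $e^{i\bar B\cdot z}$, where
\[
z=w'-w,\qquad w=\sigma\omega,\quad w'=\sigma'\omega' .
\]
We claim that $z$ determines $(\xi,\sigma,\sigma')$ outside the null set
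$\{|\xi|=|\xi+k|\}$. The vectors $w,w'$ form a basis of the plane spanned by
$\xi$ and $k$. Outside that null set $z_3\ne0$, so this plane is also spanned by
$z$ and $k$. In it, $w+w'$ is orthogonal to $z$ and has length
$(4-|z|^2)^{1/2}$, so it is known up to sign. Thus $(w,w')$ is known up to
replacement by $(-w',-w)$. The decomposition $k=r'w'-rw$ then gives $\xi=rw$,
and $\sigma,\sigma'$ are the signs of $r,r'$. The other pair would lead to
$-(\xi+k)$ in place of $\xi$, which is not in $\R^3_+$. The claim follows, and
the inverse map is Borel.

Consider the bounded Borel functions $\Phi$ on $\Sigma$ such that multiplying the
blocks of $S_\beta$ by $\Phi$ gives an element of $\mathfrak a$. They form a
vector space, closed under bounded pointwise limits, which contains all the
functions $e^{i\bar B\cdot z}$. By the functional monotone class theorem it
contains all bounded Borel functions of $z$. By the claim, it contains all
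bounded Borel functions on $\Sigma$.

Next, at each point of $\Sigma$ the block of one of $S_{e_1},S_{e_2},S_{e_3}$ is
nonzero. Indeed, if the unit vectors $h$ and $h'$ span the two lines, the block
of $S_\beta$ is $\beta\cdot(\overline{h'}\times h)$. If
$\overline{h'}\times h=0$, then $h$ is orthogonal to both $\xi$ and $k$, and so
it is a multiple of a real vector. This is impossible, since
$h\times\omega=\pm ih$. Hence $\Sigma$ is a countable disjoint union of sets on
each of which the block of one $S_{e_j}$ is bounded away from zero. Dividing by
this block, summing and passing to the limit, we find that every shift belongs to
$\mathfrak a$.

\step{Operators of rank one in each fibre belong to $\mathfrak a$}
Let $\phi,\psi$ be measurable fields on $\R^3_+$, orthogonal to $\xi$, whose
norms in $L^2_{\xi_h}$ are bounded uniformly in $\zeta=\xi_3$. Define
\[
(K_{\phi,\psi}f)(\cdot,\zeta)=
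\langle f(\cdot,\zeta),\phi(\cdot,\zeta)\rangle_{L^2_{\xi_h}}\,\psi(\cdot,\zeta).
\]
Suppose first that $\phi$ and $\psi$ are continuous and compactly supported. Then
$K_{\phi,\psi}$ is the integral over $k\in\R^2$ of the shifts with
$A(\xi)f=(f\cdot\bar\phi(\xi))\,\psi(\xi+k)$. Riemann sums show that
$K_{\phi,\psi}\in\mathfrak a$. In general, approximate $\phi$ and $\psi$ by such
fields in $L^2_{\xi_h}$ for almost every $\zeta$. After normalization their norms
stay uniformly bounded, and dominated convergence gives
$K_{\phi,\psi}\in\mathfrak a$.

\step{Conclusion}
Let $\|\phi(\cdot,\zeta)\|_{L^2}\in\{0,1\}$, and let $\vartheta(\zeta)$ be real,
measurable and bounded. Taking $\psi=i\vartheta\phi/2$, we see that
$\overline\GG$ contains the operator which, in each fibre, multiplies the
component along $\phi$ by $e^{i\vartheta}$.

Let $f,f'\in\mathcal H$ correspond to $a,b$. They have equal norms in almost
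every fibre. A first such operator, with $\phi$ parallel to $f$, reduces us to
the case where $\langle f,f'\rangle$ is real in each fibre. A second one, with
$\vartheta=\pi$ and $\phi$ parallel to $f-f'$, is the reflection which sends $f$
to $f'$. So $b$ is an $L^2$ limit of elements of $\GG a$. All of them have the
vertical spectrum $e_a$, hence the convergence holds in $\HH_s$. \qed

\section{Appendix}

We give here the proofs of the two lemmas of Section 2.

\begin{proof}[Proof of Lemma \ref{comm}]
Since $\Delta_\lambda$ commutes with $\PP$, it suffices to estimate
\[
[\Delta_\lambda,b]V(x)=\int_{\R^2}\lambda^2h(\lambda y)
\big(b(x_h-y)-b(x_h)\big)V(x_h-y,x_3)\,dy ,
\]
where $b$ is a component of $B$ and $h$ is the kernel of $\Delta_1$. Write
$b(x_h-y)-b(x_h)=-y\cdot\nabla b(x_h)+O(|y|^2\|\nabla^2b\|_{L^\infty})$. The
remainder contributes $C\lambda^{-2}\|\nabla^2b\|_{L^\infty}\|V\|_{L^2}$. The
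first term gives $\lambda^{-1}\nabla b\cdot\widetilde\Delta_\lambda V$, where
$\widetilde\Delta_\lambda$ has a bounded symbol supported in
$|\xi_h|\ge\lambda/2$. Therefore
$\|\widetilde\Delta_\lambda V\|_{L^2}\le C\lambda^{-1}\|\nabla_hV\|_{L^2}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
The difference $w=u-v$ must solve
\[
\partial_tw+\PP(w\cdot\nabla w+v\cdot\nabla w+w\cdot\nabla v)-\DD w
+\eps^{-1}L_Bw=-F_1-\PP\dv_hF_2 .
\]
Ladyzhenskaya's inequality, applied to $x_h\mapsto\|w(x_h,\cdot)\|_{H^s}$, gives
\begin{equation}\label{lady}
\|w\|_{L^4(\R^2;H^s(\R))}\le C\|w\|_s^{1/2}\|\nabla_hw\|_s^{1/2}.
\end{equation}
We write $v\cdot\nabla w+w\cdot\nabla v$ as
\[
v_h\cdot\nabla_hw+v_3\partial_3w+w_3\partial_3v-(\dv_hw_h)v+\dv_h(w_h\otimes v).
\]
Take the $H^{0,s}$ product with $w$ and integrate the last term by parts. Then
use \eqref{1d} for fixed $x_h$, H\"older's inequality in $x_h$, and \eqref{lady}.
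This gives
\begin{align*}
|\langle v\cdot\nabla w+w\cdot\nabla v,w\rangle_s|
&\le C\|v\|_{X_s}\|w\|_s^{1/2}\|\nabla_hw\|_s^{1/2}
\big(\|w\|_s+\|\nabla_hw\|_s\big)\\
&\le\frac{\nu_h}8\|\nabla_hw\|_s^2
+C\big(\nu_h+\nu_h^{-3}\|v\|_{X_s}^4\big)\|w\|_s^2 .
\end{align*}
The Coriolis term does not contribute. By \eqref{prod}, as long as
$\|w\|_s/\nu_h$ stays below a constant depending on $s$,
\begin{align*}
\frac d{dt}\|w\|_s^2+\nu_h\|\nabla_hw\|_s^2\le{}&
C\big(\nu_h+\nu_h^{-3}\|v\|_{X_s}^4\big)\|w\|_s^2\\
&+2\|F_1\|_s\|w\|_s+C\nu_h^{-1}\|F_2\|_s^2 .
\end{align*}
For $c_s$ small, Gronwall's lemma and a continuity argument yield
$\|w\|_{E^s_T}\le C_s\delta e^{C_s\Lambda}$.

These estimates hold uniformly for the Friedrichs approximations of the equation
for $w$, obtained by truncation to $|\xi|\le n$. The usual compactness argument
provides a solution with the same bound. As in \cite{CDGG,MP}, the continuity of
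$u=v+w$ in $\HH_s$ follows from the energy estimate for its vertical dyadic
blocks, in which the Coriolis term again vanishes.
\end{proof}

\end{document}
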